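\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{Assumption}{H.\!\!}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\I}[1]{\mathbf 1\{#1\}}
\newcommand{\bX}{\boldsymbol X}
\DeclareMathOperator{\dist}{dist}

\title{Well-posedness and optimal Euler--Maruyama rates for McKean--Vlasov equations and interacting particle systems with discontinuous drift}
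\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We first prove strong well-posedness, in any dimension, of McKean--Vlasov stochastic differential equations (SDEs) whose drift jumps across finitely many hypersurfaces. The hypersurfaces may intersect and may move with time and with the law of the solution. The noise has to be non-degenerate only on them and only in the normal direction, and no differentiability in the measure is needed.
Second, we show that the plain Euler--Maruyama particle scheme has strong order $1/2$ in the step size, with the same sampling error as for Lipschitz coefficients. In the one-dimensional setting of Leobacher, Reisinger and Stockinger this improves the order $1/9$ to the optimal one. In that setting we also confirm their conjecture that the particle system itself is approximated with order $1/2$, uniformly in the number of particles. For classical multi-dimensional SDEs with degenerate noise, our result removes the loss in the known order $1/2-\varepsilon$.
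\end{abstract}

\section{Introduction}

This article deals with strong solutions of McKean--Vlasov SDEs whose drift jumps in the space variable, and with the rate at which the Euler--Maruyama scheme approximates them. On a time interval $[0,T]$, the equation reads
\begin{equation}\label{eq:MV}
\mathrm dX_t=b(t,X_t,\mathcal L_{X_t})\dd t+\sigma(t,X_t,\mathcal L_{X_t})\dd W_t,\qquad X_0=\xi,
\end{equation}
where $X$ takes values in $\RR^d$, $W$ is an $m$-dimensional Brownian motion and $\mathcal L_{X_t}$ is the law of $X_t$. Jumps in $b$ are produced, for example, by bang-bang controls in mean-field games. We want to ask for non-degeneracy of $\sigma$ only where the jumps occur.

We first recall what is known for classical SDEs. Under uniform ellipticity, strong well-posedness for bounded measurable drifts goes back to Zvonkin \cite{Z} and Veretennikov \cite{V}. For the Euler--Maruyama scheme in the elliptic setting, see \cite{DGL,DGL2}. Leobacher and Sz\"olgyenyi \cite{LS16,LS17} treated piecewise Lipschitz drifts with degenerate noise by a transformation which removes the jump. In \cite{LS18} they obtained the order $1/4-\varepsilon$ for the untransformed scheme with bounded coefficients. M\"uller-Gronbach and Yaroslavtseva \cite{MGY} proved the order $1/2$ for $d=1$. For $d>1$, the best result we know is the order $1/2-\varepsilon$ of M\"uller-Gronbach, Rauh\"ogger and Yaroslavtseva \cite{MGRY}. It concerns a fixed $\mathcal C^4$ hypersurface of positive reach, along which the normalised jump of the drift is $\mathcal C^3$.

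For McKean--Vlasov equations with irregular drift, most results require elliptic noise. We refer to \cite{MV,RZ} for well-posedness and to \cite{FS} for the Euler--Maruyama scheme with H\"older coefficients. To simulate \eqref{eq:MV}, one passes to the interacting particle system
\begin{equation}\label{eq:IPS}
\mathrm dX^{i,N}_t=b(t,X^{i,N}_t,\mu^{\bX^N}_t)\dd t+\sigma(t,X^{i,N}_t,\mu^{\bX^N}_t)\dd W^i_t,\qquad X^{i,N}_0=\xi^i,
\end{equation}
where $\mu_t^{\bX^N}=\frac1N\sum_{j=1}^N\delta_{X^{j,N}_t}$ and the $(\xi^i,W^i)$ are independent copies of $(\xi,W)$. With $h=T/M$ and $\eta(t)=h\lfloor t/h\rfloor$, its Euler--Maruyama scheme starts from $X_0^{i,N,M}=\xi^i$ and follows
\begin{equation}\label{eq:EM}
\mathrm dX^{i,N,M}_t=b\big(\eta(t),X^{i,N,M}_{\eta(t)},\mu^{\bX^{N,M}}_{\eta(t)}\big)\dd t+\sigma\big(\eta(t),X^{i,N,M}_{\eta(t)},\mu^{\bX^{N,M}}_{\eta(t)}\big)\dd W^i_t.
\end{equation}

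The work closest to ours is that of Leobacher, Reisinger and Stockinger \cite{LRS}. They take $d=1$, a drift with one jump at $0$, and a Lipschitz coefficient $\sigma(x)$ with $\sigma(0)\ne0$. They prove well-posedness for decomposable drifts $b_1(x)+b_2(x,\mu)$ with $b_2$ Lipschitz. They also prove it when the jump is a bounded and sufficiently smooth function of $\mu$ whose Lions derivative vanishes at $0$ \cite[Theorems 3.1 and 3.2]{LRS}. For decomposable drifts and $\xi\in L_8$, they bound the mean-square error of \eqref{eq:EM} by $C(h^{2/9}+N^{-1/2})$ \cite[Theorem 4.2]{LRS}. They conjecture that the true order for the particle system is $1/2$, and they leave open discontinuities that depend on time or on the law, as well as the case $d>1$.

Our contributions are the following.
\begin{itemize}
\item Theorem \ref{th:MV} gives well-posedness of \eqref{eq:MV} in any dimension, without any of these structural conditions. The drift may jump across finitely many $\mathcal C^{1,\alpha}$ hypersurfaces which intersect and depend on $(t,\mu)$. The jump may be unbounded in $\mu$, and $\sigma$ may depend on $\mu$.
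\item Theorem \ref{th:main}, our main result, shows under the same assumptions that the $L_p$-error of \eqref{eq:EM} is at most a constant times $h^{1/2}$ plus the usual sampling error. In the setting of \cite{LRS}, the mean-square error is at most $C(h+N^{-1/2})$, and neither exponent can be improved. For classical SDEs we obtain the exact order $1/2$ under weaker assumptions than those of \cite{MGRY}.
\item Theorems \ref{th:IPS} and \ref{th:unif} concern $d=1$ with fixed points of discontinuity and bounded jumps, which includes all classes of coefficients in \cite{LRS}. They show that \eqref{eq:IPS} is well-posed and that \eqref{eq:EM} approximates it with order $1/2$, uniformly in $N$. An example shows that this last statement fails for unbounded jumps.
\end{itemize}

We use no transformation. Two nearby processes feel different sides of a jump only when one of them is closer to the discontinuity than to the other process. We show that the time spent in this situation is controlled linearly, in $L_p$, by the running maximum of their distance. Occupation times are then needed only for the exact solution, and not for the scheme as in \cite{LS18,MGY,MGRY,LRS}.

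Several tools are borrowed. The passage from conditional first moments to $L_p$-bounds is the Garsia--Neveu lemma \cite{G}; the related John--Nirenberg inequality is used for numerical schemes in \cite{Le,BDG}. Our occupation estimates start from the one-step Gaussian approximation of Fournier and Printems \cite{FP}, see also \cite{DR}. The comparison with independent copies is the classical coupling of \cite{S}.

Section \ref{sec:prelim} contains notation and general tools. Section \ref{sec:WP} states the assumptions and proves well-posedness. The scheme is analysed in Section \ref{sec:EM}, and Section \ref{sec:ex} gives the examples on optimality.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notions and notation}
\begin{itemize}
\item The space $(\Omega,\cF,(\cF_t)_{t\in[0,T]},\PP)$ satisfies the usual conditions. It carries independent Brownian motions $W^0,W^1,\dots$, which jointly form an $(\cF_t)$-Brownian motion, and i.i.d.\ $\cF_0$-measurable variables $\xi^0,\xi^1,\dots$. We set $(\xi,W)=(\xi^1,W^1)$.
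\item $\EE_S$ and $\PP_S$ denote conditioning on $\cF_S$, and $\|\cdot\|_p$ is the norm of $L_p=L_p(\Omega)$. We write $U^*_t=\sup_{s\le t}|U_s|$. The space $\mathcal S^p$ consists of the continuous adapted processes with $\|U_T^*\|_p<\infty$.
\item An \emph{increasing process} is non-negative, non-decreasing, continuous and adapted.
\item $\mathcal P_2(\RR^d)$ is the set of probability measures with finite second moment, $\cW_2$ is the quadratic Wasserstein distance, and $|\mu|_2=\cW_2(\mu,\delta_0)$. For $R\ge1$, $\mathcal M_R$ is the set of flows $(\nu_t)_{t\in[0,T]}$ with $|\nu_t|_2\le R$ and $\cW_2(\nu_s,\nu_t)\le R|t-s|^{1/2}$.
\item For $y^1,\dots,y^N$ we put $\langle y\rangle_N=(\frac1N\sum_{j=1}^N|y^j|^2)^{1/2}$. The $\cW_2$-distance between the empirical measures of $(x^j)$ and $(y^j)$ is at most $\langle x-y\rangle_N$. For $p\ge2$, Minkowski's inequality gives $\|\langle Y\rangle_N\|_p\le\max_j\|Y^j\|_p$.
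\item Constants $C$ may vary between occurrences. They never depend on $N$, $M$, the particle index, or the variables $s,t,\varepsilon$. BDG stands for the Burkholder--Davis--Gundy inequality.
\end{itemize}

\subsection{Occupation times and stability}

\begin{definition}
Let $c\ge1$ and $\lambda\in(0,1]$. A progressively measurable process $\varrho\ge0$ belongs to $\mathcal O(c,\lambda)$ if
\[
\EE_s\int_s^t\I{\varrho_r\le\varepsilon}\dd r\le c\,\varepsilon\,(t-s)^\lambda\qquad\text{for all }0\le s\le t\le T,\ \varepsilon>0.
\]
\end{definition}
The same bound then holds for $\EE_S\int_S^t\I{\varrho_r\le\varepsilon}\dd r$ whenever $S$ is a stopping time with values in $[s,t]$. To see this, approximate $S$ from above by stopping times with finitely many values.

The next statement is the Garsia--Neveu lemma, with its standard proof.
\begin{lemma}\label{lem:garsia}
Let $A$ be a bounded increasing process on $[s,t]$ with $A_s=0$. Let $\zeta\ge0$ satisfy $\EE_S[A_t-A_S]\le\EE_S\zeta$ for all stopping times $S\in[s,t]$. Then $\|A_t\|_p\le p\|\zeta\|_p$ for $p\ge2$.
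\end{lemma}
\begin{proof}
The choice $S=\inf\{r:A_r>x\}\wedge t$ gives $\EE(A_t-x)^+\le\EE[\zeta\I{A_t>x}]$. Integrating against $p(p-1)x^{p-2}\dd x$ yields $\EE A_t^p\le p\,\EE[\zeta A_t^{p-1}]$. Now apply H\"older's inequality.
\end{proof}

It allows us to replace the width $\varepsilon$ by a random one, with no loss of integrability.
\begin{lemma}\label{lem:width}
Let $\varrho\in\mathcal O(c,\lambda)$, let $D$ be an increasing process, and let $p\ge2$. For all $s\le t$ and all stopping times $S\in[s,t]$,
\begin{align}
\EE_S\int_S^t\I{\varrho_r\le D_r}\dd r&\le4c\,(t-s)^\lambda\,\EE_SD_t,\label{eq:w1}\\
\Big\|\int_s^t\I{\varrho_r\le D_r}\dd r\Big\|_p&\le4pc\,(t-s)^\lambda\,\|D_t\|_p.\label{eq:w2}
\end{align}
\end{lemma}
\begin{proof}
For $k\in\mathbb Z$, let $S_k=\inf\{r\ge S:D_r>2^k\}\wedge t$. Almost surely, $\{r:\varrho_r=0\}$ is a Lebesgue null set. Splitting according to $2^k<D_r\le2^{k+1}$, we find
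\[
\int_S^t\I{\varrho_r\le D_r}\dd r\le\sum_{k\in\mathbb Z}\I{S_k<t}\int_{S_k}^t\I{\varrho_r\le2^{k+1}}\dd r.
\]
Condition the $k$-th term first on $\cF_{S_k}$ and then on $\cF_S$. The result is at most $c(t-s)^\lambda2^{k+1}\PP_S(D_t>2^k)$. Since $\sum_k2^{k+1}\I{x>2^k}\le4x$, we obtain \eqref{eq:w1}. Lemma \ref{lem:garsia} then gives \eqref{eq:w2}.
\end{proof}

The following lemma will take the place of Gronwall's inequality.
\begin{lemma}\label{lem:stab}
Let $p\ge2$ and $\delta\ge0$. For $i\in\{1,\dots,N\}$, let $U^i_t=\int_0^tB^i_r\dd r+\int_0^t\Sigma^i_r\dd W^i_r$ belong to $\mathcal S^p$, and put $u(t)=\max_i\|U^{i,*}_t\|_p$. Suppose that
\[
|B^i_t|\le cD^i_t+c\,\I{\varrho^i_t\le cD^i_t}+f^i_t,\qquad|\Sigma^i_t|\le cD^i_t+g^i_t,
\]
where $\varrho^i\in\mathcal O(c,\lambda)$, $D^i$ is an increasing process, $f^i,g^i\ge0$, and, for all $t$,
\[
\|D^i_t\|_p\le c\,(u(t)+\delta),\qquad\|g^i_t\|_p\le c\delta,\qquad\Big\|\int_0^Tf^i_r\dd r\Big\|_p\le c\delta.
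\]
Then $u(T)\le C\delta$, where $C$ depends only on $c,\lambda,p$ and $T$.
\end{lemma}
\begin{proof}
For $s<t$, BDG and \eqref{eq:w2} give
\[
u(t)\le u(s)+C\big((t-s)+(t-s)^{1/2}+(t-s)^\lambda\big)(u(t)+\delta)+C\delta.
\]
Hence $u(t)\le2u(s)+C\delta$ whenever $t-s$ is below a threshold depending only on $c,\lambda,p,T$. Since $u(0)=0$, a fixed number of such steps proves the claim.
\end{proof}

\subsection{Comparison of neighbouring scales}

We will establish membership of $\mathcal O(c,\lambda)$ by comparing the widths $\varepsilon$ and $2\varepsilon$.
\begin{lemma}\label{lem:scale}
\begin{enumerate}[(i)]
\item If $Y$ is a real Gaussian variable with variance $v>0$ and any mean, then
\[
\PP(|Y|\le\varepsilon_1)\le\frac{\varepsilon_1}{\varepsilon_2}\exp\Big(\frac{\varepsilon_2^2}{2v}\Big)\PP(|Y|\le\varepsilon_2)\qquad\text{for }0<\varepsilon_1\le\varepsilon_2.
\]
\item Let $c,\kappa>0$ and $\varepsilon_0\in(0,1]$, and let $F:(0,\infty)\to[0,F_\infty]$ satisfy
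\begin{equation}\label{eq:rec}
F(\varepsilon)\le\tfrac12(1+c\varepsilon^\kappa)F(2\varepsilon)+c\varepsilon^{1+\kappa}\qquad\text{for }\varepsilon\le\varepsilon_0.
\end{equation}
Then $F(\varepsilon)\le C\varepsilon(F_\infty/\varepsilon_0+\varepsilon_0^\kappa)$ for all $\varepsilon>0$, where $C$ depends only on $c$ and $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) If $y$ is the mean, the density of $|Y|$ is proportional to $\cosh(xy/v)\exp(-x^2/(2v))$. On $[0,\varepsilon_2]$, the first factor is non-decreasing and the second lies between $\exp(-\varepsilon_2^2/(2v))$ and $1$.

(ii) Let $k\ge0$ be minimal with $2^k\varepsilon>\varepsilon_0$, and put $a=c\sum_{0\le l<k}(2^l\varepsilon)^\kappa\le C\varepsilon_0^\kappa$. Dividing \eqref{eq:rec} by $\varepsilon$ and iterating $k$ times gives $F(\varepsilon)/\varepsilon\le e^a(F_\infty/\varepsilon_0+a)$.
\end{proof}

\section{Existence and uniqueness results}\label{sec:WP}

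\subsection{McKean--Vlasov SDE with moving discontinuities}

Fix a pseudo-metric $\cW\le\cW_2$ on $\mathcal P_2(\RR^d)$. The choice $\cW=\cW_2$ gives the weakest assumptions, while a smaller $\cW$ can give a better rate in $N$. For $z=(t,x,\mu)$ and $z'=(t',x',\mu')$, put
\[
\Delta(z,z')=|t-t'|^{1/2}+|x-x'|+\cW(\mu,\mu').
\]
The drift may jump on non-empty closed sets $\Theta_1(t,\mu),\dots,\Theta_J(t,\mu)\subset\RR^d$. We suppose that $b$, $\sigma$ and the maps $z\mapsto\dist(x,\Theta_j(t,\mu))$ are Borel, and we set
\[
\varrho(z)=\min_j\dist(x,\Theta_j(t,\mu)).
\]

\begin{Assumption}\label{H1}
There are $L\ge1$, $\alpha\in(0,1]$ and a non-decreasing function $K:[0,\infty)\to[1,\infty)$ such that the following holds with $K_\mu=K(|\mu|_2)$.
\begin{enumerate}[(1)]
\item For all $z=(t,x,\mu)$ and $z'$, with $\Delta=\Delta(z,z')$,
\[
|\sigma(z)-\sigma(z')|\le L\Delta,\qquad|b(z)-b(z')|\le L\Delta+K_\mu\I{\varrho(z)\le L\Delta}.
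\]
\item For all $j,t,\mu$ and $\theta\in\Theta_j(t,\mu)$, there is a unit vector $n$ with $|\sigma(t,\theta,\mu)^\top n|\ge1/K_\mu$ and
\[
\big|\dist(y,\Theta_j(t,\mu))-|n^\top(y-\theta)|\big|\le K_\mu|y-\theta|^{1+\alpha}\qquad\forall y\in\RR^d.
\]
\item For all $j,t,\mu$ and $\theta\in\Theta_j(t,\mu)$, we have $|b(t,\theta,\mu)|+|\sigma(t,\theta,\mu)|\le K_\mu$.
\end{enumerate}
\end{Assumption}
\noindent
Using (1) with first argument $(0,0,\delta_0)$, we obtain the linear growth bound
\begin{equation}\label{eq:growth}
|b(t,x,\mu)|+|\sigma(t,x,\mu)|\le C(1+|x|+|\mu|_2).
\end{equation}

\begin{remark}\label{rem:ex}
Assumption (H.\ref{H1}) covers the following situations.
\begin{enumerate}[(a)]
\item Let $d=1$, let $\Theta$ be a finite set, and let $\sigma(x)$ be Lipschitz and non-zero on $\Theta$. Let $b(x,\mu)$ be right-continuous in $x$, $L$-Lipschitz in $x$ on each component of $\RR\setminus\Theta$, and $L$-Lipschitz in $\mu$. The jumps of $b(\cdot,\mu)$ are then bounded by $C(1+|\mu|_2)$. A point of $\Theta$ can lie between $x$ and $x'$ only if $\dist(x,\Theta)\le|x-x'|$. This gives (1), and (2) and (3) hold with singletons $\Theta_j$.

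For \eqref{eq:MV} and \eqref{eq:IPS}, right-continuity is only a normalisation, since solutions spend no time in $\Theta$ by the occupation time formula. Thus all equations in the well-posedness results of \cite{LRS} are included.
\item Let $d=1$ and $b(z)=b_0(z)+\sum_{j=1}^Jb_j(z)\I{x>\theta_j(t,\mu)}$, where $b_j$, $\theta_j$ and $\sigma$ are Lipschitz with respect to $\Delta$. Suppose that $|\sigma(t,\theta_j(t,\mu),\mu)|$ is bounded away from zero for bounded $|\mu|_2$. If the $j$-th indicator differs at $z$ and $z'$, then $|x-\theta_j(t,\mu)|\le C\Delta$, so $|b_j(z)|\le C(1+|\mu|_2+\Delta)$. Hence (H.\ref{H1}) holds. For instance, $\theta_j$ may be the mean of $\mu$ plus a $1/2$-H\"older function of time.
\item In \cite{MGRY}, $\Theta$ is an orientable $\mathcal C^4$ hypersurface of positive reach, and $b$ is Lipschitz for the intrinsic metric of $\RR^d\setminus\Theta$. Further, $\sigma$ is Lipschitz and uniformly non-degenerate in the normal direction, and both coefficients are bounded near $\Theta$. The signed distance has a bounded Hessian in a tube around $\Theta$, which gives (2) with $\alpha=1$.

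For (1), note that the segment from $x$ to $x'$ avoids $\Theta$ if $\varrho(x)>|x-x'|$. Otherwise, $|b|\le C(1+\varrho)$ gives $|b(x)|+|b(x')|\le C(1+|x-x'|)$. The smoothness of the jump assumed in \cite{MGRY} is not used.
\end{enumerate}
\end{remark}

The next proposition is where the non-degeneracy enters.
\begin{proposition}\label{prop:ball}
Let (H.\ref{H1}) hold, let $\nu\in\mathcal M_R$, and let $X$ be a continuous adapted process with
\[
\mathrm dX_t=\beta_t\dd t+\sigma(t,X_t,\nu_t)\dd W_t,\qquad|\beta_t-b(t,X_t,\nu_t)|\le R.
\]
For every $\gamma\in(1/2,1)$ there is a constant $C$, depending only on $\gamma,R,T$ and the data in (H.\ref{H1}), such that
\begin{equation}\label{eq:ball}
\PP_s\big(\varrho(t,X_t,\nu_t)\le\varepsilon\big)\le C\varepsilon(t-s)^{-\gamma}\qquad\text{for all }s<t,\ \varepsilon>0.
\end{equation}
In particular, $(\varrho(t,X_t,\nu_t))_{t\in[0,T]}$ belongs to $\mathcal O(C,1/4)$.
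\end{proposition}
\begin{proof}
Fix $t$ and $j$, and write $\Theta=\Theta_j(t,\nu_t)$ and $\phi=\dist(\cdot,\Theta)$. It suffices to bound $F(\varepsilon)=\PP_s(\phi(X_t)\le\varepsilon)$.

Comparing with a nearest point of $\Theta$ and using (1) and (3) of (H.\ref{H1}), we obtain $|\beta_r|+|\sigma(r,X_r,\nu_r)|\le C(1+\phi(X_r))$ for all $r\in[0,T]$. Since $\phi(X_r)\le\phi(X_u)+|X_r-X_u|$, BDG and Gronwall's inequality give, for $u\le t$ and $q\ge2$,
\begin{equation}\label{eq:inc}
\EE_u\Big[\sup_{r\in[u,t]}|X_r-X_u|^q\Big]\le C_q(t-u)^{q/2}(1+\phi(X_u))^q.
\end{equation}

Choose $\kappa\in(0,\alpha/6]$ with $1/(2-2\kappa)\le\gamma$, and let $q=2/\kappa$. Put $\varepsilon_0=\min\{2^{-1/\kappa},(t-s)^{1/(2-2\kappa)}\}$. For $\varepsilon\le\varepsilon_0$, define
\[
\tau=\varepsilon^{2-2\kappa},\qquad\ell=\varepsilon^{1-2\kappa},\qquad a=\varepsilon^{1+\kappa},\qquad u=t-\tau.
\]
Then $u\ge s$, $2a\le\varepsilon\le\ell/2$ and $\sqrt\tau\le\ell\le1$.

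On $\{\phi(X_u)\ge\ell\}$, the event $\phi(X_t)\le\varepsilon$ forces $|X_t-X_u|\ge\phi(X_u)/2$. By \eqref{eq:inc}, its $\PP_u$-probability is at most $C(\sqrt\tau/\ell)^q=C\varepsilon^2$.

On $\{\phi(X_u)<\ell\}$, let $\theta$ be the first point of a fixed dense sequence in $\Theta$ with $|X_u-\theta|<\ell$. Let $n$ be its vector from (H.\ref{H1}(2)). Both are $\cF_u$-measurable. Given $\cF_u$, the variable
\[
Y=n^\top\big(X_u-\theta+\sigma(t,\theta,\nu_t)(W_t-W_u)\big)
\]
is Gaussian with variance at least $\tau/K(R)^2$. By \eqref{eq:inc}, for $r\in[u,t]$ both $X_r-\theta$ and $\sigma(r,X_r,\nu_r)-\sigma(t,\theta,\nu_t)$ have conditional $L_q$-norm at most $C\ell$. Hence (H.\ref{H1}(2)) and BDG give
\[
\big(\EE_u\big|\phi(X_t)-|Y|\big|^q\big)^{1/q}\le C(\ell^{1+\alpha}+\tau+\sqrt\tau\,\ell)\le C\ell^{1+\alpha}\le C\varepsilon^{1+2\kappa}.
\]
By Markov's inequality, $\PP_u(|\phi(X_t)-|Y||>a)\le C\varepsilon^2$. We use this twice, with Lemma \ref{lem:scale}(i) in between:
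\begin{align*}
\PP_u(\phi(X_t)\le\varepsilon)&\le\PP_u(|Y|\le\varepsilon+a)+C\varepsilon^2\\
&\le\frac{\varepsilon+a}{2\varepsilon-a}\exp(C\varepsilon^{2\kappa})\,\PP_u(|Y|\le2\varepsilon-a)+C\varepsilon^2\\
&\le\tfrac12(1+C\varepsilon^\kappa)\,\PP_u(\phi(X_t)\le2\varepsilon)+C\varepsilon^2.
\end{align*}
The resulting inequality holds on both events. Applying $\EE_s$ shows that $F$ satisfies \eqref{eq:rec}, and Lemma \ref{lem:scale}(ii) with $F_\infty=1$ proves \eqref{eq:ball}. The last claim follows by integration with $\gamma=3/4$.
\end{proof}

\begin{theorem}\label{th:MV}
Let (H.\ref{H1}) hold and let $\xi\in L_p$ for some $p\ge2$. Then \eqref{eq:MV} has a unique strong solution in $\mathcal S^p$.
\end{theorem}
\begin{proof}
\emph{Uniqueness.} Let $X,X'\in\mathcal S^p$ be solutions and put $U=X-X'$. By \eqref{eq:growth}, the flow $(\mathcal L_{X_t})$ lies in some $\mathcal M_R$, so Proposition \ref{prop:ball} applies to $X$. By (H.\ref{H1}(1)), Lemma \ref{lem:stab} applies with $N=1$, $D_t=U_t^*+\|U_t^*\|_2$ and $f=g=\delta=0$. Hence $U=0$.

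\emph{Existence.} Let $\varphi$ be a smooth probability density supported in the unit ball. Put
\[
b^{(n)}(t,x,\mu)=\int b(t,x-y/n,\mu)\varphi(y)\dd y,\qquad b^{(\infty)}=b.
\]
By (H.\ref{H1}(1)), $|\nabla_xb^{(n)}|\le C(L+nK_\mu)$. Comparing both $b^{(n)}(z)$ and $b^{(k)}(z')$ with $b(z)$, we also get, for $n\le k\le\infty$,
\begin{equation}\label{eq:moll}
|b^{(n)}(z)-b^{(k)}(z')|\le2L(\Delta+1/n)+2K_\mu\I{\varrho(z)\le L(\Delta+1/n)}.
\end{equation}
Consider the delayed equation
\[
\mathrm dX^{(n)}_t=b^{(n)}(t,X^{(n)}_t,\nu^n_t)\dd t+\sigma(t,X^{(n)}_t,\nu^n_t)\dd W_t,\qquad X_0^{(n)}=\xi,
\]
where $\nu^n_t$ is the law of $X^{(n)}_{(t-1/n)^+}$. On successive intervals of length $1/n$, this is a classical SDE with coefficients Lipschitz in $x$, so it has a strong solution. By \eqref{eq:growth}, we have $\|X^{(n),*}_T\|_p\le C$ and $\|X^{(n)}_t-X^{(n)}_s\|_p\le C|t-s|^{1/2}$, uniformly in $n$. Thus Proposition \ref{prop:ball} applies with $R$ independent of $n$, and $\varrho^n_t=\varrho(t,X^{(n)}_t,\nu^n_t)$ belongs to $\mathcal O(C,1/4)$.

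For $k\ge n$, put $U=X^{(n)}-X^{(k)}$. Then $\cW(\nu^n_t,\nu^k_t)\le\|U^*_t\|_2+Cn^{-1/2}$. By \eqref{eq:moll}, Lemma \ref{lem:stab} applies with $\varrho^n$, with $D_t=U^*_t+\|U^*_t\|_2+n^{-1/2}$ and with $\delta=n^{-1/2}$. It gives $\|U^*_T\|_p\le Cn^{-1/2}$. Hence $X^{(n)}$ converges in $\mathcal S^p$ to some $X$.

Finally, \eqref{eq:moll} with $k=\infty$ and \eqref{eq:w2} show that
\[
\Big\|\int_0^T|b^{(n)}(t,X^{(n)}_t,\nu^n_t)-b(t,X_t,\mathcal L_{X_t})|\dd t\Big\|_p\le Cn^{-1/2}.
\]
The stochastic integrals converge because $\sigma$ is Lipschitz. So $X$ solves \eqref{eq:MV}.
\end{proof}

\subsection{Interacting particle system with bounded jumps}

For the particle system in continuous time, we work in the following setting.
\begin{Assumption}\label{H2}
We have $d=m=1$, $b=b(x,\mu)$ and $\sigma=\sigma(x)$. There are a finite non-empty set $\Theta$ and constants $L,K\ge1$ such that, with $\varrho(x)=\dist(x,\Theta)$:
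\begin{enumerate}[(1)]
\item $\sigma$ is $L$-Lipschitz and does not vanish on $\Theta$;
\item for all $x,x',\mu,\mu'$,
\[
|b(x,\mu)-b(x',\mu')|\le L\big(|x-x'|+\cW_2(\mu,\mu')\big)+K\I{\varrho(x)\le|x-x'|}.
\]
\end{enumerate}
\end{Assumption}
\begin{remark}
Assumption (H.\ref{H2}) implies (H.\ref{H1}). It holds for the decomposable drifts of \cite{LRS}. It also holds in Remark \ref{rem:ex}(a) whenever the jumps are bounded uniformly in $\mu$, as they are in the non-decomposable classes of \cite{LRS}.
\end{remark}

Choose $r_0,\sigma_0\in(0,1]$ such that the intervals $[\theta-r_0,\theta+r_0]$, $\theta\in\Theta$, are disjoint and $|\sigma|\ge\sigma_0$ on their union $\mathcal N$. In this subsection, $b^{(n)}(\cdot,\mu)$ denotes the function obtained from $b(\cdot,\mu)$ by linear interpolation across each interval $[\theta-r_0/n,\theta+r_0/n]$. Each $b^{(n)}$ is globally Lipschitz in $(x,\mu)$, and
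\begin{equation}\label{eq:interp}
|b^{(n)}(x,\mu)-b(x,\mu)|\le(K+2L)\I{\varrho(x)\le r_0/n}.
\end{equation}

The drift may be unbounded in $\mu$, even near $\Theta$. A large empirical measure can therefore sweep a particle quickly in and out of the region where its noise is active, and the proof of Proposition \ref{prop:ball} does not apply. We will instead switch off the noise of this one particle, and measure time by the variance that it accumulates.

\begin{proposition}\label{prop:cavity}
Let (H.\ref{H2}) hold, and let $\bX=(X^1,\dots,X^N)$ be a continuous adapted process with
\[
\mathrm dX^j_t=\big(b^{(1)}(X^j_t,\mu^{\bX}_t)+\beta^j_t\big)\dd t+\sigma(X^j_t)\dd W^j_t,\qquad|\beta^j_t|\le R\,\I{X^j_t\in\mathcal N}.
\]
Then $\varrho(X^i)\in\mathcal O(C,1/24)$ for every $i$, where $C$ depends only on $R,T$ and the data in (H.\ref{H2}).
\end{proposition}
\begin{proof}
Fix $i$, $\theta\in\Theta$ and $s<t$, and let $F(\varepsilon)=\EE_s\int_s^t\I{|X^i_r-\theta|\le\varepsilon}\dd r$. We will show that, for $\varepsilon$ below a constant $\varepsilon_1\le r_0$,
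\begin{equation}\label{eq:goal}
F(\varepsilon)\le\tfrac12(1+C\varepsilon^{1/6})F(2\varepsilon)+C\varepsilon^{13/12}.
\end{equation}
Lemma \ref{lem:scale}(ii), with $\kappa=1/12$, $F_\infty=t-s$ and $\varepsilon_0=\min\{\varepsilon_1,\sqrt{t-s}\}$, then gives $F(\varepsilon)\le C\varepsilon(t-s)^{1/24}$, as required. Put
\[
v=\varepsilon^{7/4},\qquad\tau=\varepsilon^{2/3},\qquad a=\varepsilon^{7/6},\qquad\iota=\varepsilon^{1/4},\qquad q=48,
\]
and define the clock
\[
\Lambda_r=\frac{\sigma^2(X^i_r)}v+\frac1\tau,\qquad A_{u,r}=\int_u^r\Lambda_{r'}\dd r'.
\]

\emph{Step 1: a comparison system.} Fix $u\in[s,t)$. Let $\hat\bX$ solve, on $[u,t]$, the Lipschitz system
\[
\mathrm d\hat X^j_r=b^{(1)}(\hat X^j_r,\mu^{\hat\bX}_r)\dd r+\I{j\ne i}\,\sigma(\hat X^j_r)\dd W^j_r,\qquad\hat X^j_u=X^j_u.
\]
It is measurable with respect to the $\sigma$-algebra $\mathcal H$ generated by $\cF_u$ and the $W^j$, $j\ne i$. The increments of $W^i$ after time $u$ are independent of $\mathcal H$. Define
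\[
G_r=\int_u^r\sigma(\hat X^i_{r'})\dd W^i_{r'},\qquad Q_r=\int_u^r\sigma^2(\hat X^i_{r'})\dd r',\qquad\hat A_r=\frac{Q_r}v+\frac{r-u}\tau,
\]
and $S=\inf\{r:\hat A_r=3\}\wedge t$. Given $\mathcal H$, the variable $G_r$ is centred Gaussian with variance $Q_r$. The stopping time $S$ is $\mathcal H$-measurable, with $S-u\le3\tau$ and $Q_S\le3v$. Put $Z^j=X^j-\hat X^j$ and $\bar Z=Z^i-G$.

In this proof we write $f^*=\sup_{[u,S]}|f|$ and use the conditional norms
\[
\|Y\|=(\EE_u|Y|^q)^{1/q},\qquad[f]=\Big(\frac1\tau\,\EE_u\int_u^S|f_r|^q\dd r\Big)^{1/q}.
\]
All those appearing below are a.s.\ finite, by linear growth. Since $S-u\le3\tau$,
\[
\Big\|\int_u^S|f_r|\dd r\Big\|\le C\tau[f],\qquad\Big\|\Big(\int_u^Sf_r^2\dd r\Big)^{1/2}\Big\|\le C\sqrt\tau\,[f],\qquad[f]\le C\|f^*\|.
\]
Let $\chi=[1]$, so that $\tau\chi^q=\EE_u[S-u]$. Conditioning on $\mathcal H$ gives $[G]\le C\sqrt v\,\chi$. Let $y=\max_j[Z^j]$, and note that $[\cW_2(\mu^{\bX},\mu^{\hat\bX})]\le y$.

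The function $1\wedge\sigma^2$ is Lipschitz and at least $\sigma_0^2$ on $\mathcal N$. Therefore $|\beta^i|\le C(1\wedge\sigma^2(\hat X^i))+C|Z^i|$. Moreover,
\[
\Big(\int_u^S1\wedge\sigma^2(\hat X^i_r)\dd r\Big)^q\le(3v)^{q-1}(S-u).
\]
For $j\ne i$ we only use $|\beta^j|\le R$. The equations for $Z^j$ and $\bar Z$, together with BDG, now give
\begin{align*}
[Z^j]&\le C(\sqrt\tau\,y+\tau\chi)\qquad(j\ne i),\\
\|\bar Z^*\|&\le C\big(\tau y+\sqrt\tau\,[Z^i]+v^{1-1/q}\chi\big),\\
[Z^i]&\le C\big(\sqrt v\,\chi+\|\bar Z^*\|\big).
\end{align*}
Our parameters satisfy $v^{1-1/q}\le\tau^2\le\sqrt{\tau v}\le\sqrt v\le\tau$. For small $\varepsilon$, we absorb the terms carrying a factor $\sqrt\tau$. This gives first $y\le C\tau\chi$, then $[Z^i]\le C\sqrt v\,\chi$, and finally
\begin{equation}\label{eq:rem}
\|\bar Z^*\|+\Big\|\Big(\int_u^S(Z^i_r)^2\dd r\Big)^{1/2}\Big\|\le C\sqrt{\tau v}\,\chi=C\varepsilon^{1/24}a\chi.
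\end{equation}

\emph{Step 2: the exceptional event.} Let $\Omega_u=\{\bar Z^*\le a,\ \int_u^S(Z^i_r)^2\dd r\le a^2\}$. By \eqref{eq:rem} and Markov's inequality, $\PP_u(\Omega_u^c)\le C\varepsilon^2\chi^q$. On $\Omega_u$, for $r\le S$ and small $\varepsilon$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:clock}
|A_{u,r}-\hat A_r|\le\frac{2La\sqrt{3v}+L^2a^2}v\le C\varepsilon^{7/24}\le\iota\le\frac14.
\end{equation}
In particular, on $\Omega_u$ we have $S-u\le H_u:=\int_u^t\I{A_{u,r}\le4}\dd r$. Hence $\tau\chi^q\le\EE_uH_u+3\tau C\varepsilon^2\chi^q$, so that $\tau\chi^q\le2\EE_uH_u$ for small $\varepsilon$. We conclude that
\begin{equation}\label{eq:bad}
\tau\,\PP_u(\Omega_u^c)\le C\varepsilon^2\,\EE_uH_u.
\end{equation}

\emph{Step 3: comparison of the two widths.} Define the random closed set
\[
\mathcal T=\Big\{r\in[s+\tau/2,t]:\int_{r-\tau/2}^r\sigma^2(X^i_{r'})\dd r'\le v\Big\}.
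\]
For $r\in[u,t]$, put $Y_r=\hat X^i_r+G_r-\theta$ and $\Gamma_r=\{1-\iota\le\hat A_r\le2+\iota,\ Q_r\ge v/4\}\in\mathcal H$. Consider also the events
\begin{align*}
E_{u,r}&=\{1\le A_{u,r}\le2,\ r\notin\mathcal T,\ |X^i_r-\theta|\le\varepsilon\},\\
E'_{u,r}&=\{1-2\iota\le A_{u,r}\le2+2\iota,\ |X^i_r-\theta|\le2\varepsilon\}.
\end{align*}
We claim that
\begin{equation}\label{eq:incl}
\Omega_u\cap E_{u,r}\subset\Gamma_r\cap\{|Y_r|\le\varepsilon+a\},\qquad\Omega_u\cap\Gamma_r\cap\{|Y_r|\le2\varepsilon-a\}\subset E'_{u,r}.
\end{equation}
On $\Omega_u\cap E_{u,r}$ we have $r\le S$, since otherwise $A_{u,r}\ge A_{u,S}\ge3-\iota$. So \eqref{eq:clock} gives the bounds on $\hat A_r$, and $\bar Z^*\le a$ gives the bound on $Y_r$. If $Q_r<v/4$, then $\hat A_r\ge3/4$ would force $r-u\ge\tau/2$, and \eqref{eq:clock} would give $\int_u^r\sigma^2(X^i_{r'})\dd r'\le v/2$. This contradicts $r\notin\mathcal T$, and the first inclusion follows. The second holds by \eqref{eq:clock} and $\bar Z^*\le a$, because $r\le S$ on $\Gamma_r$.

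Lemma \ref{lem:scale}(i), applied conditionally on $\mathcal H$, gives
\[
\PP_u(\Gamma_r,\ |Y_r|\le\varepsilon+a)\le\tfrac12(1+C\varepsilon^{1/6})\,\PP_u(\Gamma_r,\ |Y_r|\le2\varepsilon-a).
\]
The event $E_{u,r}$ is empty for $r>u+2\tau$. Integrating over the remaining $r$ and using \eqref{eq:incl} and \eqref{eq:bad}, we obtain
\begin{equation}\label{eq:window}
\int_u^t\PP_u(E_{u,r})\dd r\le\tfrac12(1+C\varepsilon^{1/6})\int_u^t\PP_u(E'_{u,r})\dd r+C\varepsilon^2\,\EE_uH_u.
\end{equation}
This inequality no longer involves the comparison system.

\emph{Step 4: averaging over $u$.} Multiply \eqref{eq:window} by $\Lambda_u$, apply $\EE_s$ and integrate over $u\in[s,t]$. Since $\partial_uA_{u,r}=-\Lambda_u$, we have for $0\le x\le x'$
\[
\int_s^r\Lambda_u\I{x\le A_{u,r}\le x'}\dd u\le x'-x,
\]
with equality if $A_{s,r}\ge x'$. Tonelli's theorem therefore gives
\[
\EE_s\int_s^t\I{|X^i_r-\theta|\le\varepsilon,\ r\notin\mathcal T,\ A_{s,r}\ge2}\dd r\le\tfrac12(1+C\varepsilon^{1/6})(1+4\iota)F(2\varepsilon)+C\varepsilon^2.
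\]
It remains to measure the times omitted on the left. At each of them $|X^i_r-\theta|\le r_0$, so $\sigma^2(X^i_r)\ge\sigma_0^2$. Those with $A_{s,r}<2$ thus have measure at most $2v/\sigma_0^2$. For those in $\mathcal T$, cover $[s,t]$ by at most $1+2T/\tau$ closed intervals of length at most $\tau/2$. In each interval that meets $\mathcal T$, apply the definition of $\mathcal T$ at its last point there. This shows that the interval contributes at most $v/\sigma_0^2$. The total is at most $Cv/\tau=C\varepsilon^{13/12}$, which proves \eqref{eq:goal}.
\end{proof}

\begin{theorem}\label{th:IPS}
Let (H.\ref{H2}) hold and let $\xi\in L_p$ for some $p\ge2$. For every $N$, the system \eqref{eq:IPS} has a unique strong solution in $\mathcal S^p$. Moreover, $\varrho(X^{i,N})\in\mathcal O(C,1/24)$, with $C$ independent of $i$ and $N$.
\end{theorem}
\begin{proof}
Put $b^{(\infty)}=b$. By (H.\ref{H2}) and \eqref{eq:interp}, for $n\le k\le\infty$,
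\begin{equation}\label{eq:interp2}
|b^{(n)}(x,\mu)-b^{(k)}(x',\mu')|\le L\big(|x-x'|+\cW_2(\mu,\mu')\big)+C\I{\varrho(x)\le|x-x'|+1/n}.
\end{equation}
By \eqref{eq:interp}, Proposition \ref{prop:cavity} applies, with one value of $R$, to every solution of \eqref{eq:IPS} with drift $b^{(n)}$, $n\le\infty$. This proves the last assertion.

For $n<\infty$ the coefficients are Lipschitz, so there is a strong solution $\bX^{(n)}$. Let $U^i$ be the components of $\bX^{(n)}-\bX^{(k)}$. Lemma \ref{lem:stab}, with $D^i=U^{i,*}+\langle U^*\rangle_N+1/n$ and $\delta=1/n$, gives $\|U^{i,*}_T\|_p\le C/n$. So $\bX^{(n)}$ converges in $\mathcal S^p$. By \eqref{eq:interp2} with $k=\infty$ and \eqref{eq:w2}, the drift integrals converge too, and the limit solves \eqref{eq:IPS}. The same application of Lemma \ref{lem:stab} with $\delta=0$ gives uniqueness.
\end{proof}

\section{Euler--Maruyama scheme}\label{sec:EM}

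Let $X^i$, $i\ge0$, be the solution of \eqref{eq:MV} driven by $(\xi^i,W^i)$. These processes are i.i.d., and we write $\mu_t=\mathcal L_{X^i_t}$. If $\xi\in L_p$, then \eqref{eq:growth}, BDG and Gronwall's inequality give, for each of $Y=X^i$, $X^{i,N}$ and $X^{i,N,M}$,
\begin{equation}\label{eq:mom}
\|Y^*_T\|_p\le C,\qquad\|Y_t-Y_s\|_p\le C|t-s|^{1/2}.
\end{equation}
In particular, $\mu\in\mathcal M_R$ for some $R$.

\subsection{Auxiliary estimates}

Two sources of error are not monotone in time, and so are not covered by Lemma \ref{lem:width}. The first is the displacement within one time-step. Replacing it by its running maximum would cost a logarithm, which the next lemma avoids.

\begin{lemma}\label{lem:grid}
Let $\varrho\in\mathcal O(c,\lambda)$, let $\zeta$ be an increasing process with $\zeta_0\ge\sqrt h$, and let $V\ge0$ be progressively measurable. Suppose that for each $t$ there is an $\cF_{\eta(t)}$-measurable $\bar\varrho_t\ge0$ with
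\[
|\varrho_t-\bar\varrho_t|\le V_t,\qquad\EE_{\eta(t)}V_t^2\le c\,\big(h\bar\varrho_t^2+\zeta_{\eta(t)}^2\big).
\]
Then $\big\|\int_0^T\I{\varrho_t\le cV_t}\dd t\big\|_p\le C\|\zeta_T\|_p$ for $p\ge2$, where $C$ depends only on $c,\lambda,p$ and $T$.
\end{lemma}
\begin{proof}
Let $\psi(x)=(1+x)^{-2}$, which is convex and decreasing on $[0,\infty)$. If $\varrho_t\le cV_t$, then $\bar\varrho_t\le(c+1)V_t$. Markov's inequality gives
\[
\PP_{\eta(t)}(\varrho_t\le cV_t)\le\min\big\{1,\ Ch+C\zeta_{\eta(t)}^2/\bar\varrho_t^2\big\}\le Ch+C\psi(\bar\varrho_t/\zeta_{\eta(t)}).
\]
Since $\EE_{\eta(t)}\varrho_t\le C(\bar\varrho_t+\zeta_{\eta(t)})$, Jensen's inequality and the monotonicity of $\zeta$ imply
\[
\psi(\bar\varrho_t/\zeta_{\eta(t)})\le C\psi\big(\EE_{\eta(t)}\varrho_t/\zeta_{\eta(t)}\big)\le C\,\EE_{\eta(t)}\psi(\varrho_t/\zeta_t).
\]
Let $S\le T$ be a stopping time. The times $t\ge S$ with $\eta(t)<S$ have measure at most $h$. For the other times we may condition on $\cF_{\eta(t)}$, because $B\cap\{S\le\eta(t)\}\in\cF_{\eta(t)}$ for $B\in\cF_S$. Using $\psi(x)=\int_0^\infty2(1+y)^{-3}\I{x\le y}\dd y$ and then \eqref{eq:w1}, we obtain
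\begin{align*}
\EE_S\int_S^T\I{\varrho_t\le cV_t}\dd t&\le Ch+C\int_0^\infty(1+y)^{-3}\,\EE_S\int_S^T\I{\varrho_t\le y\zeta_t}\dd t\dd y\\
&\le Ch+C\,\EE_S\zeta_T\le C\,\EE_S\zeta_T.
\end{align*}
Lemma \ref{lem:garsia} completes the proof.
\end{proof}

The second source is the sampling error, which can displace the discontinuities.
\begin{lemma}\label{lem:sample}
Let (H.\ref{H1}) hold, let $\xi\in L_2$ and $p\ge2$, and put $\varrho^i_t=\varrho(t,X^i_t,\mu_t)$. If $w\ge0$ is a measurable process independent of $X^i$, then
\[
\Big\|\int_0^T\I{\varrho^i_t\le w_t}\dd t\Big\|_p\le C\sup_{t\in[0,T]}\|w_t\|_p.
\]
\end{lemma}
\begin{proof}
Suppose first that $w$ is deterministic, and put $A_t=\int_0^t\I{\varrho^i_r\le w_r}\dd r$. If $p>2$, choose $\gamma\in(1/2,1-1/p)$. By \eqref{eq:ball} and H\"older's inequality,
\[
\EE_s[A_T-A_s]\le C\int_s^T(t-s)^{-\gamma}w_t\dd t\le C\Big(\int_0^Tw_t^p\dd t\Big)^{1/p}.
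\]
This bound extends to stopping times as before, and Lemma \ref{lem:garsia} gives $\EE A_T^p\le C\int_0^Tw_t^p\dd t$. If $p=2$, expanding the square and using \eqref{eq:ball} twice gives
\[
\EE A_T^2\le C\int_0^T\!\!\int_s^Ts^{-3/4}(t-s)^{-3/4}w_sw_t\dd t\dd s.
\]
For random $w$, integrate these bounds with respect to the law of $w$, using the Cauchy--Schwarz inequality when $p=2$.
\end{proof}

\subsection{Approximation of the McKean--Vlasov SDE}

Define the sampling error of $N$ independent copies by
\[
\epsilon_{N,p}=\sup_{t\in[0,T]}\Big\|\cW\Big(\mu_t,\frac1N\sum_{j=1}^N\delta_{X^j_t}\Big)\Big\|_p.
\]
We can now prove the main result.

\begin{theorem}\label{th:main}
Let (H.\ref{H1}) hold and let $\xi\in L_p$ for some $p\ge2$. There is a constant $C$, independent of $N$ and $M$, such that
\[
\max_{i\in\{1,\dots,N\}}\Big\|\sup_{t\in[0,T]}|X^i_t-X^{i,N,M}_t|\Big\|_p\le C\big(h^{1/2}+N^{-1/2}+\epsilon_{N,p}\big).
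\]
Any solution $X^{i,N}$ of \eqref{eq:IPS} satisfies the same bound without the term $h^{1/2}$.
\end{theorem}
\begin{proof}
Put $\delta=h^{1/2}+N^{-1/2}+\epsilon_{N,p}$ and $U^i=X^i-X^{i,N,M}$. Let
\[
z^i_t=(t,X^i_t,\mu_t),\qquad\hat z^i_t=\big(\eta(t),X^{i,N,M}_{\eta(t)},\mu^{\bX^{N,M}}_{\eta(t)}\big),\qquad\varrho^i_t=\varrho(z^i_t).
\]
By Proposition \ref{prop:ball}, $\varrho^i\in\mathcal O(C,1/4)$. For $0\le i\le N$, let $\bar\mu^i_t$ be the empirical measure of the $N$ points $X^j_t$, $j\in\{0,\dots,N\}\setminus\{i\}$. We pass from $\mu_t$ to $\mu^{\bX^{N,M}}_{\eta(t)}$ through $\mu_{\eta(t)}$, $\bar\mu^i_{\eta(t)}$ and $\bar\mu^0_{\eta(t)}$. This gives $\Delta(z^i_t,\hat z^i_t)\le D^i_t+V^i_t+w^i_t$, where
\begin{align*}
D^i_t&=U^{i,*}_t+\langle U^*_t\rangle_N+(1+R)\sqrt h+N^{-1/2}(X^i-X^0)^*_t,\\
V^i_t&=|X^i_t-X^i_{\eta(t)}|,\qquad w^i_t=\cW\big(\mu_{\eta(t)},\bar\mu^i_{\eta(t)}\big).
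\end{align*}
By (H.\ref{H1}(1)),
\[
|b(z^i_t)-b(\hat z^i_t)|\le LD^i_t+K(R)\I{\varrho^i_t\le3LD^i_t}+f^i_t,\qquad|\sigma(z^i_t)-\sigma(\hat z^i_t)|\le LD^i_t+g^i_t,
\]
where
\[
g^i_t=L(V^i_t+w^i_t),\qquad f^i_t=g^i_t+K(R)\big(\I{\varrho^i_t\le3LV^i_t}+\I{\varrho^i_t\le3Lw^i_t}\big).
\]
Note that the jump size is evaluated only at the deterministic measure $\mu_t$.

We check the remaining hypotheses of Lemma \ref{lem:stab}. The process $D^i$ is increasing, and \eqref{eq:mom} gives $\|D^i_t\|_p\le2u(t)+C\delta$ and $\|g^i_t\|_p\le C\delta$.

For the first indicator in $f^i$, put $\bar\varrho_t=\varrho(t,X^i_{\eta(t)},\mu_t)$. Then $|\varrho^i_t-\bar\varrho_t|\le V^i_t$. Taking the minimum over $j$ in \eqref{eq:inc} gives $\EE_{\eta(t)}(V^i_t)^2\le Ch(1+\bar\varrho_t)^2$. So Lemma \ref{lem:grid} applies with $\zeta\equiv\sqrt h$. For the second indicator, $w^i$ is independent of $X^i$ and $\|w^i_t\|_p\le\epsilon_{N,p}$, so Lemma \ref{lem:sample} applies. Together, these give $\|\int_0^Tf^i_t\dd t\|_p\le C\delta$.

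Lemma \ref{lem:stab} now proves the first claim. For a solution of \eqref{eq:IPS}, repeat the argument with $\eta(t)=t$, $h=0$ and $V^i=0$.
\end{proof}

\begin{corollary}\label{cor}
Let (H.\ref{H1}) hold, and let $\mathcal E=\max_i\EE\big[\sup_{t\in[0,T]}|X^i_t-X^{i,N,M}_t|^2\big]$.
\begin{enumerate}[(i)]
\item If $\xi\in L_q$ for some $q>4$, then $\mathcal E\le C(h+r_N)$. Here $r_N=N^{-1/2}$ for $d<4$, $r_N=N^{-1/2}\log(1+N)$ for $d=4$, and $r_N=N^{-2/d}$ for $d>4$.
\item If $d=1$, $\cW$ is the $1$-Wasserstein distance $\cW_1$, and $\xi\in L_q$ for some $q>2$, then $\mathcal E\le C(h+N^{-1})$.
\item If the data in (H.\ref{H1}) do not depend on $\mu$, and $\xi\in L_p$ with $p\ge2$, then the Euler--Maruyama scheme $X^M$ of the classical SDE satisfies $\|(X-X^M)^*_T\|_p\le Ch^{1/2}$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) Let $\nu$ have a finite moment of order $q>4$, and let $\nu_N$ be the empirical measure of $N$ independent samples from $\nu$. By \cite[Theorem 1]{FG}, $\EE\cW_2^2(\nu,\nu_N)\le C(\int|x|^q\nu(\mathrm dx))^{2/q}r_N$. With \eqref{eq:mom}, this gives $\epsilon_{N,2}^2\le Cr_N$.

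(ii) On $\RR$, the distance $\cW_1$ is the $L_1$-distance of distribution functions. Let $F_t$ be that of $\mu_t$. Minkowski's inequality and \eqref{eq:mom} give $\epsilon_{N,2}\le N^{-1/2}\sup_t\int\sqrt{F_t(1-F_t)}\dd x\le CN^{-1/2}$.

(iii) Take $\cW=0$ and let $N\to\infty$. The process $X^{1,N,M}=X^M$ does not depend on $N$.
\end{proof}

\begin{remark}
Part (i) replaces $h^{2/9}$ by $h$ in \cite[Theorem 4.2]{LRS}, with a weaker moment condition. Part (ii) applies to drifts $b_1(x)+\int k(x,y)\,\mu(\mathrm dy)$ with $b_1$ piecewise Lipschitz and $k$ Lipschitz. By Remark \ref{rem:ex}(c), part (iii) replaces the order $1/2-\varepsilon$ by $1/2$ in \cite[Theorem 2]{MGRY}.
\end{remark}

\subsection{Approximation of the particle system}

The next theorem isolates the time-stepping error. It proves the conjecture stated in the remark following \cite[Theorem 4.2]{LRS}.

\begin{theorem}\label{th:unif}
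Let (H.\ref{H2}) hold and let $\xi\in L_p$ for some $p\ge2$. There is a constant $C$, independent of $N$ and $M$, such that
\[
\max_{i\in\{1,\dots,N\}}\Big\|\sup_{t\in[0,T]}|X^{i,N}_t-X^{i,N,M}_t|\Big\|_p\le Ch^{1/2}.
\]
\end{theorem}
\begin{proof}
Put $U^i=X^{i,N}-X^{i,N,M}$, $D^i=U^{i,*}+\langle U^*\rangle_N$, $V^i_t=|X^{i,N}_t-X^{i,N}_{\eta(t)}|$ and $\varrho^i=\varrho(X^{i,N})$. By Theorem \ref{th:IPS}, $\varrho^i\in\mathcal O(C,1/24)$. By (H.\ref{H2}), the coefficients of $U^i$ satisfy the pointwise bounds of Lemma \ref{lem:stab} with
\[
g^i_t=LV^i_t,\qquad f^i_t=L\big(V^i_t+\langle V_t\rangle_N\big)+K\I{\varrho^i_t\le2V^i_t}.
\]
By \eqref{eq:mom}, $\|V^j_t\|_p\le C\sqrt h$ for all $j$. For the indicator, set
\[
\bar\varrho_t=\varrho^i_{\eta(t)},\qquad\zeta_t=\sqrt h\,\Big(1+\sup_{r\le t}|\mu^{\bX^N}_r|_2\Big).
\]
Then $|\varrho^i_t-\bar\varrho_t|\le V^i_t$. The conditional form of the moment estimate \eqref{eq:mom} and the boundedness of $\Theta$ give
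\[
\EE_{\eta(t)}(V^i_t)^2\le Ch\Big(1+|X^{i,N}_{\eta(t)}|^2+|\mu^{\bX^N}_{\eta(t)}|_2^2\Big)\le C\big(h\bar\varrho_t^2+\zeta_{\eta(t)}^2\big).
\]
Since $\|\zeta_T\|_p\le C\sqrt h$, Lemma \ref{lem:grid} yields $\|\int_0^Tf^i_t\dd t\|_p\le C\sqrt h$. Lemma \ref{lem:stab} with $\delta=\sqrt h$ completes the proof.
\end{proof}

\begin{remark}
Theorems \ref{th:IPS} and \ref{th:unif} are proved only for $d=1$ and fixed points of discontinuity. We do not claim that \eqref{eq:IPS} is well-posed under (H.\ref{H1}) alone, and Theorem \ref{th:main} does not need this. We also do not address the higher order $3/4$ observed numerically in \cite{LRS} for constant $\sigma$.
\end{remark}

\section{Illustration of optimality}\label{sec:ex}

The first two examples belong to the decomposable class of \cite{LRS}, with $\Theta=\{0\}$. They show that neither exponent in the bound $\mathcal E\le C(h+N^{-1/2})$ can be improved on that class. The third concerns the hypothesis of Theorem \ref{th:unif}.

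\subsection{The step size}
This example is classical. Let $b=0$, $\sigma(x)=1+x$ and $\xi=0$. Then $1+X_T=\exp(W_T-T/2)$ and $1+X_T^{1,N,M}=\prod_{n=1}^M(1+W_{nh}-W_{(n-1)h})$. We have
\[
\EE[(1+W_h)^2]=\EE[(1+W_h)\exp(W_h-h/2)]=1+h.
\]
Therefore $\EE|X_T-X_T^{1,N,M}|^2=e^T-(1+h)^M$, which is asymptotic to $Te^Th/2$ as $h\to0$.

\subsection{The number of particles}
Let $\nu=\frac12(\delta_{-1}+\delta_1)$, $b(x,\mu)=\cW_2(\mu,\nu)$ and $\sigma(x)=\cos(\pi x/2)$, and let $\xi$ have law $\nu$. Then $X^i_t=\xi^i$ for all $t$. If $\nu_N$ is the empirical measure of $\xi^1,\dots,\xi^N$, then
\[
\sqrt{\mathcal E}\ge\EE\big[X^{1,N,M}_T-\xi^1\big]=\int_0^T\EE\,\cW_2\big(\mu^{\bX^{N,M}}_{\eta(t)},\nu\big)\dd t\ge T\big(\EE\,\cW_2(\nu_N,\nu)-\sqrt{\mathcal E}\big).
\]
Now $\cW_2^2(\nu_N,\nu)=4|\nu_N(\{1\})-1/2|$. By the central limit theorem, $\mathcal E\ge cN^{-1/2}$ for some $c>0$ and all $M$.

\subsection{Unbounded jumps}
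Let $N=2$ and $\sigma=1$. Let $b(x,\mu)=|\mu|_2$ for $x\ge0$ and $b(x,\mu)=-|\mu|_2$ for $x<0$. Then (H.\ref{H1}) holds, and (H.\ref{H2}) holds with $2|\mu|_2$ in place of $K$. Let $\PP(\xi=0)=1/2$ and $\PP(\xi>x)=x^{-3}/2$ for $x\ge1$, so that $\xi\in L_2$.

Condition on the initial positions being $0$ and $y>0$. By Girsanov's theorem, \eqref{eq:IPS} has uniqueness in law, and its solution spends no time on $\{x_1=0\}$. Away from this set, the system is symmetric under $x_1\mapsto-x_1$. Hence $X^{1,2}_T\le0$ with probability at least $1/2$.

Consider the event on which $\inf_{t\le T}W^2_t\ge-y/2$ and $W^1_{nh}\ge-ynh/8$ for all $1\le n\le M$. Its complement has probability at most
\[
\exp\big(-y^2/(8T)\big)+\sum_{n\ge1}\exp(-y^2nh/128).
\]
This is at most $1/4$ when $y\ge C_0h^{-1/2}$, for a suitable $C_0=C_0(T)$. On this event, induction over $n$ gives
\[
X^{2,2,M}_{nh}\ge y/2,\qquad|\mu^{\bX^{2,M}}_{nh}|_2\ge y/4,\qquad X^{1,2,M}_{nh}\ge ynh/8.
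\]
So the error at time $T$ is at least $yT/8$ with probability at least $1/4$. For small $h$, it follows that
\[
\EE\big|X^{1,2}_T-X^{1,2,M}_T\big|^2\ge c\,\EE\big[|\xi|^2\I{\xi\ge C_0h^{-1/2}}\big]\ge c'h^{1/2}.
\]
The $L_2$-order for this particle system is therefore at most $1/4$. Thus the bound on the jumps cannot be dropped from Theorem \ref{th:unif}, although Theorem \ref{th:main} holds without it.

\end{document}
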